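# Resampling without Mixing: the Exact Range of Validity for Stationary Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Validity proofs for resampling a time series assume a limit theorem for the statistic and, in addition, a mixing condition or a structural model. We show that the additional assumption can be dropped. For any stationary series whose block statistics have a joint limit, subsampling is consistent for all block lengths if and only if the limiting root is independent of the shift-invariant events of that limit. Brownian, fractional Brownian, Hermite and stable limits all qualify, so one confidence interval covers short memory, long memory and heavy tails, with the rate of convergence unknown. Drawing the block length at random weakens the condition to independence from the dilation-invariant events. For the mean, this last condition is necessary for the consistency of any method, even on ergodic series. We also characterize the validity of the moving block bootstrap by Donsker's theorem and obtain long-horizon prediction intervals.

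## 1 Introduction

For independent data, the range of validity of the bootstrap of Efron (1979) is known exactly. For the mean and for empirical processes, it works when, and only when, the central limit theorem does (Giné and Zinn 1989, 1990). Many resampling schemes have since been proposed for stationary time series, but we know of no comparable characterization for them.

A validity proof for dependent data normally has two inputs. The first is a limit theorem for the statistic. The second is a dependence condition, used to show that the resampled quantities obey a law of large numbers. Strong mixing plays this role for the block bootstrap of Künsch (1989) and for the subsampling method of Politis and Romano (1994). Radulović (1996) showed that strong mixing and the central limit theorem are essentially all that the block bootstrap of the mean requires.

The model-free principle of Politis (2015) takes another route: transform the data to an i.i.d. sample, resample, and transform back. Wang and Politis (2019) justified it for $Y_t=f(W_t)$, with $W_t$ Gaussian and $f$ monotone, under an $m$-approximation condition. They identify the choice of that condition as a central difficulty.

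Under heavy tails or long memory the usual bootstrap can fail (Athreya 1987; Lahiri 1993). Subsampling has then been justified one class of processes at a time; see Hall, Jing and Lahiri (1998), Jach, McElroy and Politis (2012), Zhang, Ho, Wendler and Wu (2013), Bai and Taqqu (2017), Betken and Wendler (2018), and recently Zhai, Cheng and Wu (2026). The closest work is Bai, Taqqu and Zhang (2016). They treat several kinds of limit with one self-normalized procedure, but they need Gaussian subordination with a condition on the latent dependence, or strong mixing, besides the limit theorem. Self-normalization and fixed-$b$ methods (Shao 2010; Shao and Politis 2013) assume only a functional limit theorem, but require its limit to be known.

In this paper we show that the second input is not needed, and we determine what must hold in its place. The reason is that a limit theorem also describes the joint behavior of neighboring blocks, and stationarity extends this description to the whole sample. The results are as follows.

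1. Subsampling is consistent for every block length $b\to\infty$, $b=o(n)$, exactly when the limiting root is independent of the shift-invariant events of the limit (Theorem 4.1). This is a property of the limit alone, and all the classical limits have it (Corollary 4.3).
2. With a random block length, the exact condition is the weaker one of independence from the dilation-invariant events (Theorem 4.1).
3. For the mean, no method can go further (Theorem 4.5).
4. If the variance of the partial sums grows linearly, Donsker's theorem alone validates the moving block bootstrap, and a converse holds (Theorem 4.4).

Several tools are borrowed. Self-similarity of scaling limits is due to Lamperti (1962), and Lemma 3.1(b) is the argument of Mautner (1957). Logarithmic averaging over sample sizes comes from the almost sure central limit theorem (Brosamler 1988); Denker and Tabacu (2015) used it to estimate quantiles of rank statistics. Category arguments were applied to limit theorems by Volný (1990) and to the bootstrap by Putter and van Zwet (1996).

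Section 2 describes the algorithms. Section 3 gives the assumptions and the basic law of large numbers. Section 4 treats estimation and Section 5 treats prediction. The longer proofs are in the Appendix.

## 2 Resampling algorithms

### 2.1 Blocks and roots

Let $\{Y_t\}_{t\in\mathbb Z}$ be strictly stationary, and let $Y_1,\dots,Y_n$ be observed. For integers $s<t$, the block $(s,t]$ consists of $Y_{s+1},\dots,Y_t$, and $\bar Y_{s,t}$ is its average.

From each block we compute an estimator $\hat\theta_{s,t}$ of a real parameter $\theta_0$ and a normalizer $V_{s,t}\ge0$. The same rules are used for all blocks of a given length. The root is
$$T_{s,t}=\frac{\hat\theta_{s,t}-\theta_0}{V_{s,t}},$$
and undefined ratios are set to zero. We write $\hat\theta_n,V_n,T_n$ for the block $(0,n]$, and $\|\cdot\|_2$ for the $L^2$ norm.

### 2.2 Confidence intervals

**Algorithm 1** (Resampling for parameter inference). Fix $1\le b_1\le b_2\le n$.

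1. Draw $x$ with $\log x$ uniform on $[\log b_1,\log b_2]$, and put $b=\lfloor x\rfloor$.
2. Draw $s$ uniformly from $\{0,\dots,n-b\}$, and compute $T^*=(\hat\theta_{s,s+b}-\hat\theta_n)/V_{s,s+b}$.
3. Let $\hat J_n$ be the distribution function of $T^*$ given the data. The confidence interval is
$$\big[\hat\theta_n-V_n\hat J_n^{-1}(1-\alpha/2),\ \hat\theta_n-V_n\hat J_n^{-1}(\alpha/2)\big].\tag{2.1}$$

We consider two kinds of schedule for $(b_1,b_2)$ as $n\to\infty$.

- **(F)** Fixed length: $b_1=b_2=b$ is an integer, with $b\to\infty$ and $b/n\to0$. This is ordinary subsampling.
- **(R)** Random length: $b_2/b_1\to\infty$. The choice $b_1=1$, $b_2=n$ is allowed and needs no block length selection.

### 2.3 Prediction intervals

Fix $\kappa>0$ and put $h=\lfloor\kappa n\rfloor$. The target is the future average $\bar Y_{n,n+h}$. Split a block $(s,t]$ at $r=s+\lceil (t-s)/(1+\kappa)\rceil$ and define the predictive root
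$$R_{s,t}=\frac{\bar Y_{r,t}-\bar Y_{s,r}}{V_{s,r}}.$$
The block $(0,n+h]$ is split at $r=n$.

**Algorithm 2** (Resampling for long-horizon prediction). Draw $(b,s)$ as in Algorithm 1, and let $\hat G_n$ be the distribution function of $R_{s,s+b}$ given the data. The prediction interval is
$$\big[\bar Y_{0,n}+V_n\hat G_n^{-1}(\alpha/2),\ \bar Y_{0,n}+V_n\hat G_n^{-1}(1-\alpha/2)\big].$$

### 2.4 Appropriate normalizers

If the rate of convergence $\tau_n$ is known, one can take
$$V_{s,t}=1/\tau_{t-s}.\tag{2.2}$$
Otherwise, fix an integer $d\ge2$, put $s_i=s+\lfloor i(t-s)/d\rfloor$, and take
$$V_{s,t}=\sum_{i=1}^d\big|\hat\theta_{s_{i-1},s_i}-\hat\theta_{s,t}\big|,\tag{2.3}$$
with $V_{s,t}=0$ when $t-s<d$.

## 3 Assumptions and preliminary results

### 3.1 Acceptable forms of the root

**Assumption 1.**

**(A1)** There is a random field $\{T(u,v):u<v\}$ such that
$$(T_{s_1,t_1},\dots,T_{s_k,t_k})\xrightarrow{d}\big(T(u_1,v_1),\dots,T(u_k,v_k)\big)$$
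whenever $m\to\infty$ along a sequence of reals and the integers $s_i,t_i$ satisfy $s_i/m\to u_i$, $t_i/m\to v_i$.

**(A2)** For some $\tau_n>0$, both $\tau_n(\hat\theta_n-\theta_0)$ and $1/(\tau_nV_n)$ are $O_p(1)$, and $\tau_b/\tau_n\to0$ whenever $b/n\to0$.

Assumption (A1) concerns finite-dimensional distributions only, and (A2) is the usual rate condition of subsampling. Neither involves moments, mixing or ergodicity of $\{Y_t\}$. We write $T_\infty=T(0,1)$ and let $J$ be its distribution function.

### 3.2 Invariant events of the limit

Realize $T$ on its canonical space. The shift $U_c$ replaces every $T(u,v)$ by $T(u+c,v+c)$, and the dilation $D_\lambda$ replaces it by $T(\lambda u,\lambda v)$. Let $\mathcal I_{\rm sh}$ be the $\sigma$-field of events that are a.s. invariant under each shift. Define $\mathcal I_{\rm dil}$ in the same way for dilations.

**Lemma 3.1.** *Assume (A1).*

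*(a) The field $T$ is continuous in probability, and shifts and dilations preserve its law.*

*(b) $\mathcal I_{\rm dil}\subset\mathcal I_{\rm sh}$.*

*(c) For bounded continuous $g$, the following limits hold in $L^2$ as $K,L\to\infty$:*
$$\frac1K\int_0^K g(T(u,u+1))\,du\to E[g(T_\infty)\mid\mathcal I_{\rm sh}],$$
$$\frac1{\log L}\int_1^L g(T(0,\lambda))\frac{d\lambda}{\lambda}\to E[g(T_\infty)\mid\mathcal I_{\rm dil}].$$

*Proof.* See Appendix.

### 3.3 Approximately linear statistics

**Assumption 2.**

**(A3)** There is a real sequence $X_t=\psi(\dots,Y_{t-1},Y_t,Y_{t+1},\dots)$, with partial sums $S_n$, and a regularly varying sequence $a_n$ of index $H\in(0,1)$, such that
$$\hat\theta_n-\theta_0=S_n/n+o_p(a_n/n),$$
and $S_{\lfloor nu\rfloor}/a_n$ converges in finite-dimensional distributions to a process $Z(u)$, $u\ge0$.

**(A4)** No nontrivial linear combination of values $Z(u_1),\dots,Z(u_k)$ at distinct positive times vanishes with positive probability.

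For the sample mean, $X_t=Y_t-\theta_0$. Smooth functions of means and sample autocovariances have the same form, as do sample quantiles with a Bahadur representation.

**Lemma 3.2.** *Assume (A3) and put $\tau_n=n/a_n$. Then $Z$ extends to an $H$-self-similar process on $\mathbb R$ with stationary increments. Assumptions (A1) and (A2) hold for the normalizer (2.2), and $T_\infty=Z(1)$. Under (A4) they also hold for (2.3), and $J$ is continuous for both normalizers.*

*Proof.* See Appendix.

In this setting $T$ is a function of $Z$. Shifts and dilations act on $Z$ by $Z(u)\mapsto Z(u+c)-Z(c)$ and $Z(u)\mapsto\lambda^{-H}Z(\lambda u)$. The proofs of Lemma 3.1(b) and (c) apply equally on the canonical space of $Z$. By (c), the conditional expectations of $g(T_\infty)$ are the same whether we use the invariant events of $T$ or those of $Z$.

### 3.4 A law of large numbers for blocks

Let $\tilde J_n$ be the distribution of $T_{s,s+b}$ given the data, with $(b,s)$ drawn as in Algorithm 1. It differs from $\hat J_n$ only in being centered at $\theta_0$. For bounded continuous $g$ put
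$$\Delta_{\rm sh}(g)=\big\|E[g(T_\infty)\mid\mathcal I_{\rm sh}]-Eg(T_\infty)\big\|_2,$$
and define $\Delta_{\rm dil}(g)$ in the same way.

**Proposition 3.3.** *Assume (A1), and let $\tilde e_n=\|\int g\,d\tilde J_n-\int g\,dJ\|_2$.*

*(a) Every schedule (F) satisfies $\limsup\tilde e_n\le\Delta_{\rm sh}(g)$.*

*(b) Every schedule (R) satisfies $\limsup\tilde e_n\le\Delta_{\rm dil}(g)$.*

*(c) Each bound is attained by some schedule.*

*Proof.* Put $\eta_{s,t}=g(T_{s,t})-\int g\,dJ$ and $\eta(u,v)=g(T(u,v))-\int g\,dJ$. Both are bounded by $C=2\sup|g|$.

(a) Fix an integer $K$. Divide the $n-b+1$ starting points into groups of $Kb$ consecutive ones, leaving fewer than $Kb$ over. By stationarity, the group averages all have the same law. Minkowski's inequality therefore gives
$$\tilde e_n\le\Big\|\frac1{Kb}\sum_{s=0}^{Kb-1}\eta_{s,s+b}\Big\|_2+\frac{CKb}{n-b+1}.$$
No independence between groups is used. The square of the first term is
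$$\frac1{K^2}\int_0^K\!\!\int_0^K E\big[\eta_{\lfloor bu\rfloor,\lfloor bu\rfloor+b}\;\eta_{\lfloor bu'\rfloor,\lfloor bu'\rfloor+b}\big]\,du\,du'.$$
By (A1) with $m=b$ and dominated convergence, it tends to $\|K^{-1}\int_0^K\eta(u,u+1)\,du\|_2^2$. Now let $K\to\infty$ and apply Lemma 3.1(c).

(b) Put $\Lambda=\log(b_2/b_1)$. Replacing $(b_1,b_2)$ by $(b_1e^{\sqrt\Lambda},b_2e^{-\sqrt\Lambda})$ changes the law of the draw by at most $2/\sqrt\Lambda$ in total variation. We may thus assume
$$b_1\to\infty,\qquad b_2/n\to0,\qquad b_2/b_1\to\infty,\tag{3.1}$$
and we let $\Lambda$ refer to the new range.

Drawing $s$ from $\{0,\dots,n-1\}$ instead changes the law of the draw by at most $b_2/n$. Stationarity and Minkowski's inequality then give
$$\tilde e_n\le\Big\|\frac1\Lambda\int_{b_1}^{b_2}\eta_{0,\lfloor x\rfloor}\frac{dx}x\Big\|_2+o(1).$$
Fix $L>1$ and cut $[b_1,b_2]$ into intervals $[m,mL]$ and one remainder. Minkowski's inequality bounds the last norm by
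$$\sup_{m\ge b_1}\Big\|\frac1{\log L}\int_1^L\eta_{0,\lfloor m\lambda\rfloor}\frac{d\lambda}\lambda\Big\|_2+\frac{C\log L}{\Lambda}.$$
As in (a), this tends to $\|(\log L)^{-1}\int_1^L\eta(0,\lambda)\,d\lambda/\lambda\|_2$. Let $L\to\infty$ and apply Lemma 3.1(c).

(c) Fix $K\ge2$ and take $b_1=b_2=\lfloor n/K\rfloor$. By (A1), $\tilde e_n$ tends to the norm of an average of the variables $\eta(u,u+1)$. They all have the same conditional expectation given $\mathcal I_{\rm sh}$, so this norm is at least $\Delta_{\rm sh}(g)$.

Next take $b_1=n/K^2$ and $b_2=n/K$. Now $\tilde e_n$ tends to the norm of an average of variables $\eta(u,v)$. By Lemma 3.1(b), the events of $\mathcal I_{\rm dil}$ are invariant under both shifts and dilations. All the $\eta(u,v)$ therefore have the same conditional expectation given $\mathcal I_{\rm dil}$, and the norm is at least $\Delta_{\rm dil}(g)$.

In both cases, letting $K=K_n\to\infty$ slowly enough gives the required schedule. ∎

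## 4 Validity for estimation

We call $\hat J_n$ *consistent* if $\int g\,d\hat J_n\to\int g\,dJ$ in probability for every bounded Lipschitz $g$. When $J$ is continuous, this is equivalent to the usual requirement
$$\sup_x\big|\hat J_n(x)-P(T_n\le x)\big|\xrightarrow{P}0.\tag{4.1}$$

### 4.1 Validity for general statistics

**Theorem 4.1.** *Let $\{Y_t\}$ be any strictly stationary series satisfying (A1) and (A2).*

*(a) $\hat J_n$ is consistent for every schedule (F) if and only if $T_\infty$ is independent of $\mathcal I_{\rm sh}$.*

*(b) $\hat J_n$ is consistent for every schedule (R) if and only if $T_\infty$ is independent of $\mathcal I_{\rm dil}$.*

*If $\hat J_n$ is consistent and $J$ is continuous, the coverage of (2.1) tends to $1-\alpha$.*

*Proof.* For a schedule (R), we may again assume (3.1). For either kind of schedule,
$$|T^*-T_{s,s+b}|\le\frac{\tau_b}{\tau_n}\cdot\frac{\tau_n|\hat\theta_n-\theta_0|}{\tau_bV_{s,s+b}}.$$
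The law of $V_{s,s+b}$ does not depend on $s$. By (A2), the right side tends to zero in probability, uniformly over the possible values of $(b,s)$. Hence $\int g\,d\hat J_n-\int g\,d\tilde J_n\to0$ in $L^2$ for bounded Lipschitz $g$.

Independence of $T_\infty$ from either $\sigma$-field is equivalent to the vanishing of the corresponding $\Delta(g)$ for all such $g$. So (a) and (b) follow from Proposition 3.3.

If $J$ is continuous, Pólya's theorem gives $\sup_x|\hat J_n(x)-J(x)|\to0$ in probability. Also, $J(T_n)$ is asymptotically uniform. The coverage statement follows. ∎

For fixed block lengths there is a version that assumes only a limit law for the root, as Politis and Romano (1994) do. If $T_n\to J$ in distribution, the stationary sequences
$$\mathbf T^{(b)}=\big(T_{jb,(j+1)b}\big)_{j\in\mathbb Z}$$
form a tight family in $\mathbb R^{\mathbb Z}$.

**Theorem 4.2.** *Assume $T_n\to J$ in distribution and (A2). The following are equivalent.*

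*(i) In every weak limit point of $\mathbf T^{(b)}$ as $b\to\infty$, the zeroth coordinate is independent of the shift-invariant events.*

*(ii) Subsampling restricted to the disjoint blocks $(jb,(j+1)b]$ is consistent for every schedule (F).*

*Either condition implies that Algorithm 1 is consistent for every schedule (F).*

*Proof.* See Appendix.

Under strong mixing every limit point is 1-dependent, hence ergodic. The classical theorem is therefore a special case.

### 4.2 Validity for the mean and approximately linear statistics

**Corollary 4.3.** *Assume (A3), where $Z$ is a nonzero multiple of one of the following:*

- *Brownian motion or fractional Brownian motion;*
- *a Hermite process of any order;*
- *a stable Lévy motion;*
- *a linear fractional stable motion.*

*Use the normalizer (2.3). Then, for every schedule (F) or (R), (4.1) holds and the interval (2.1) has limiting coverage $1-\alpha$ and length $O_p(a_n/n)$. The procedure uses no knowledge of $a_n$, $H$ or the type of $Z$.*

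*Proof.* Each of these processes is a single or multiple integral against a Lévy noise, and shifting the noise shifts the increments of $Z$. The shift of a Lévy noise is ergodic. Hence $\mathcal I_{\rm sh}$ is trivial, and so is $\mathcal I_{\rm dil}$.

In the Gaussian and Hermite cases, a nontrivial linear combination of values of $Z$ lies in one Wiener chaos and has positive variance. It therefore has a density (Shigekawa 1980). In the stable cases it has a nondegenerate stable law. So (A4) holds, and Lemma 3.2 and Theorem 4.1 apply. The length is $O_p(a_n/n)$ because $\tau_nV_n$ and the quantiles of $\hat J_n$ are $O_p(1)$. ∎

**Remark 1.** Every theorem establishing one of these limits thus yields a confidence interval with no further work.

For example, let $Y_t=f(W_t)$, where $W_t$ is stationary Gaussian with autocovariance $\gamma_W$. Let $f$ be any measurable function with $EY_0^2<\infty$ and Hermite rank $q$. The sample mean satisfies (A3) in each of these cases:

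- $\sum_k|\gamma_W(k)|^q<\infty$ and the long-run variance is positive (Breuer and Major 1983);
- $\gamma_W$ is regularly varying with index in $(-1/q,0)$ (Dobrushin and Major 1979; Taqqu 1979).

Neither monotonicity of $f$ nor a condition on the spectral density is needed. The heavy-tailed linear processes of Astrauskas (1983) are covered in the same way, since convergence in a Skorokhod topology is not required.

**Remark 2.** Schedules (R) have a strictly larger range than schedules (F). Consider the harmonizable fractional stable motion
$$Z(u)=\mathrm{Re}\int(e^{iu\omega}-1)|\omega|^{-H-1/\beta}M(d\omega),$$
where $M$ is isotropic $\beta$-stable noise and $\beta<2$. Dilations act on $M$ by rescaling $\omega$. This moves each compact subset of $\mathbb R\setminus\{0\}$ off itself, so $\mathcal I_{\rm dil}$ is trivial.

On the other hand, $Z$ is a mixture of Gaussian processes with stationary increments (Samorodnitsky and Taqqu 1994, Chapter 6). Time averages of $(Z(u+1)-Z(u))^2$ therefore have finite limits, although $EZ(1)^2=\infty$. Hence $Z(1)$ is not independent of $\mathcal I_{\rm sh}$. With the normalizer (2.2), some schedules (F) fail and all schedules (R) succeed.

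### 4.3 Validity of the moving block bootstrap

Let $Y_t$ be real with mean $\mu$, and put $S_n=\sum_{t=1}^n(Y_t-\mu)$. Draw blocks of length $b$ independently and uniformly from the sample, and concatenate them to obtain $Y_1^*,\dots,Y_n^*$. For $u\in[0,1]$ put
$$Z_n(u)=n^{-1/2}S_{\lfloor nu\rfloor},\qquad Z_n^*(u)=n^{-1/2}\sum_{t\le nu}(Y_t^*-E^*Y_t^*).$$
We call the block bootstrap *valid* if, for every finite set of times, the Prokhorov distance between the conditional law of $Z_n^*$ and the law of $Z_n$ tends to zero in probability. Let $\hat\sigma_n^2$ be the empirical variance of the $n-b+1$ block sums, divided by $b$. Let $B$ denote standard Brownian motion.

**Theorem 4.4.** *Let $\{Y_t\}$ be strictly stationary with $ES_n^2/n\to\sigma^2\in(0,\infty)$. The following are equivalent.*

*(i) $Z_n\to\sigma B$ in finite-dimensional distributions.*

*(ii) $\{S_n^2/n\}$ is uniformly integrable, and the block bootstrap is valid for every $b\to\infty$ with $b/n\to0$.*

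*(iii) $\{S_n^2/n\}$ is uniformly integrable, and the block bootstrap is valid for one such sequence.*

*Under (i), $E|\hat\sigma_n^2-\sigma^2|\to0$ for every such sequence.*

*Proof.* See Appendix.

**Remark 3.** When $\sigma^2>0$, the theorem covers square-integrable functionals of stationary ergodic reversible Markov chains with finite asymptotic variance (Kipnis and Varadhan 1986). It also covers ergodic series satisfying the Maxwell–Woodroofe condition (Peligrad and Utev 2005).

Müller (2007) showed that a functional central limit theorem does not permit consistent estimation of $\sigma^2$ for triangular arrays. There is no conflict: for a single stationary series the limit theorem holds at scale $b$ as well as at scale $n$.

### 4.4 No method has a larger range

Let $Z$ be $H$-self-similar with stationary increments, where $0<H<1$. Let $\mathcal D(Z)$ be the set of laws of real stationary series for which $n^{-H}\sum_{t=1}^{\lfloor nu\rfloor}Y_t\to Z(u)$ in finite-dimensional distributions. Take the root of the sample mean with $\theta_0=0$. The normalizer is either (2.2), or (2.3) under (A4).

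A *method* is any sequence of distribution functions computed from $Y_1,\dots,Y_n$, possibly with randomization. It may use $H$ and $\theta_0$.

A method could guess one limit law, so it must be tested against more than one. For $A\in\mathcal I_{\rm dil}$ with $P(A)>0$, let $Z_A$ denote $Z$ conditioned on $A$. By Lemma 3.1(b), $Z_A$ is again $H$-self-similar with stationary increments. Let $\mathcal C(Z)$ be the union of the sets $\mathcal D(Z_A)$ over all such $A$; it contains $\mathcal D(Z)$. On $\mathcal D(Z_A)$, consistency refers to the law of $T_\infty$ given $A$.

**Theorem 4.5.** *The following are equivalent.*

*(i) $T_\infty$ is independent of $\mathcal I_{\rm dil}$.*

*(ii) Algorithm 1, with any schedule (R), is consistent for every series in $\mathcal C(Z)$.*

*(iii) Some method is consistent for every ergodic series in $\mathcal C(Z)$.*

*Proof.* See Appendix.

In this sense, Algorithm 1 with $b_1=1$ and $b_2=n$ is consistent whenever any method is. Without the word "ergodic" in (iii), a mixture would give an easy counterexample. The proof shows that the obstruction persists when the observed series is itself ergodic.

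**Remark 4.** All these results are pointwise and of first order; no rate is claimed. The necessity statements concern consistent estimation of the law of the root, and an interval may have correct coverage without it. We do not know whether the one-dimensional limit $S_n/\sqrt n\to N(0,\sigma^2)$ alone permits some consistent method.

## 5 Validity for prediction

Long-horizon prediction intervals were justified by Zhou, Xu and Wu (2010) under explicit dependence conditions. Müller and Watson (2016) did so within a parametric family of low-frequency spectra. Neither restriction is needed for the following result, in which coverage is unconditional.

**Theorem 5.1.** *Let the sample mean satisfy (A3) and (A4).*

*(a) Let $h=\lfloor\kappa n\rfloor$ and use (2.3). If $\mathcal I_{\rm dil}$ is trivial for $Z$, then Algorithm 2 covers $\bar Y_{n,n+h}$ with limiting probability $1-\alpha$ for every schedule (R). If $\mathcal I_{\rm sh}$ is trivial, the same holds for every schedule (F).*

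*(b) Let $h\to\infty$ and $h/n\to0$. If $\mathcal I_{\rm sh}$ is trivial, the interval between the empirical $\alpha/2$ and $1-\alpha/2$ quantiles of $\{\bar Y_{s,s+h}:0\le s\le n-h\}$ covers $\bar Y_{n,n+h}$ with limiting probability $1-\alpha$.*

*Proof.* (a) The proof of Lemma 3.2 shows that $R_{s,t}$ satisfies (A1), with a limit field that is a function of $Z$. Each level set of the limiting root lies in finitely many hyperplanes, on which the value of $Z$ at the right endpoint has a nonzero coefficient. So the limit law is continuous by (A4).

These roots contain no unknown parameter, and Proposition 3.3 applies directly to $\hat G_n$. The actual predictive root $R_{0,n+h}$ has the same limit law, which gives the coverage.

(b) Apply Proposition 3.3(a), with $b=h$, to $\tau_h(\bar Y_{s,s+h}-\theta_0)$. By stationarity, the future average has the same continuous limit law after the same normalization. Empirical quantiles are equivariant, so $\theta_0$ and $\tau_h$ cancel. ∎

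## References

Astrauskas, A. (1983). Limit theorems for sums of linearly generated random variables. *Lithuanian Math. J.* 23, 127–134.

Athreya, K. B. (1987). Bootstrap of the mean in the infinite variance case. *Ann. Statist.* 15, 724–731.

Bai, S. and Taqqu, M. S. (2017). On the validity of resampling methods under long memory. *Ann. Statist.* 45, 2365–2399.

Bai, S., Taqqu, M. S. and Zhang, T. (2016). A unified approach to self-normalized block sampling. *Stochastic Process. Appl.* 126, 2465–2493.

Betken, A. and Wendler, M. (2018). Subsampling for general statistics under long range dependence with application to change point analysis. *Statist. Sinica* 28, 1199–1224.

Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* 13, 425–441.

Brosamler, G. A. (1988). An almost everywhere central limit theorem. *Math. Proc. Cambridge Philos. Soc.* 104, 561–574.

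Denker, M. and Tabacu, L. (2015). Logarithmic quantile estimation for rank statistics. *J. Stat. Theory Pract.* 9.

Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* 50, 27–52.

Efron, B. (1979). Bootstrap methods: another look at the jackknife. *Ann. Statist.* 7, 1–26.

Giné, E. and Zinn, J. (1989). Necessary conditions for the bootstrap of the mean. *Ann. Statist.* 17, 684–691.

Giné, E. and Zinn, J. (1990). Bootstrapping general empirical measures. *Ann. Probab.* 18, 851–869.

Hall, P., Jing, B.-Y. and Lahiri, S. N. (1998). On the sampling window method for long-range dependent data. *Statist. Sinica* 8, 1189–1204.

Jach, A., McElroy, T. and Politis, D. N. (2012). Subsampling inference for the mean of heavy-tailed long-memory time series. *J. Time Series Anal.* 33, 96–111.

Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* 104, 1–19.

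Künsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. *Ann. Statist.* 17, 1217–1241.

Lahiri, S. N. (1993). On the moving block bootstrap under long range dependence. *Statist. Probab. Lett.* 18, 405–413.

Lamperti, J. (1962). Semi-stable stochastic processes. *Trans. Amer. Math. Soc.* 104, 62–78.

Mautner, F. I. (1957). Geodesic flows on symmetric Riemann spaces. *Ann. of Math.* 65, 416–431.

Müller, U. K. (2007). A theory of robust long-run variance estimation. *J. Econometrics* 141, 1331–1352.

Müller, U. K. and Watson, M. W. (2016). Measuring uncertainty about long-run predictions. *Rev. Econ. Stud.* 83, 1711–1740.

Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. *Ann. Probab.* 33, 798–815.

Politis, D. N. (2015). *Model-Free Prediction and Regression.* Springer.

Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. *Ann. Statist.* 22, 2031–2050.

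Putter, H. and van Zwet, W. R. (1996). Resampling: consistency of substitution estimators. *Ann. Statist.* 24, 2297–2318.

Radulović, D. (1996). The bootstrap of the mean for strong mixing sequences under minimal conditions. *Statist. Probab. Lett.* 28, 65–72.

Samorodnitsky, G. and Taqqu, M. S. (1994). *Stable Non-Gaussian Random Processes.* Chapman and Hall.

Shao, X. (2010). A self-normalized approach to confidence interval construction in time series. *J. R. Stat. Soc. B* 72, 343–366.

Shao, X. and Politis, D. N. (2013). Fixed $b$ subsampling and the block bootstrap: improved confidence sets based on $p$-value calibration. *J. R. Stat. Soc. B* 75, 161–184.

Shigekawa, I. (1980). Derivatives of Wiener functionals and absolute continuity of induced measures. *J. Math. Kyoto Univ.* 20, 263–289.

Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. *Z. Wahrsch. Verw. Gebiete* 50, 53–83.

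Volný, D. (1990). On limit theorems and category for dynamical systems. *Yokohama Math. J.* 38, 29–35.

Wang, Y. and Politis, D. N. (2019). Model-free bootstrap for a general class of stationary time series. arXiv preprint.

Zhai, P. S., Cheng, M. and Wu, W. B. (2026). Conformal coverage for time series: validity and inference. arXiv:2609.33868.

Zhang, T., Ho, H.-C., Wendler, M. and Wu, W. B. (2013). Block sampling under strong dependence. *Stochastic Process. Appl.* 123, 2323–2339.

Zhou, Z., Xu, Z. and Wu, W. B. (2010). Long-term prediction intervals of time series. *IEEE Trans. Inform. Theory* 56, 1436–1446.

## 6 Appendix

**Proof of Lemma 3.1.** (a) Shift invariance follows from stationarity. Dilation invariance follows by applying (A1) with $m$ and with $m/\lambda$.

For continuity, let $(u_k,v_k)\to(u,v)$. Choose $m_k\to\infty$ so that the law of
$$\big(T_{\lfloor m_ku\rfloor,\lfloor m_kv\rfloor},\ T_{\lfloor m_ku_k\rfloor,\lfloor m_kv_k\rfloor}\big)$$
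is within Prokhorov distance $1/k$ of the law of $(T(u,v),T(u_k,v_k))$. By (A1), the displayed pair converges to $(T(u,v),T(u,v))$. Hence $T(u_k,v_k)\to T(u,v)$ in probability.

(b) By (a), $U_c$ and $D_\lambda$ act as unitary groups on $L^2$. They are strongly continuous, because bounded continuous functions of finitely many coordinates are dense. They satisfy $D_\lambda U_c=U_{\lambda c}D_\lambda$. If $\zeta$ is fixed by all dilations, then
$$\|U_c\zeta-\zeta\|_2=\|D_\lambda U_c\zeta-\zeta\|_2=\|U_{\lambda c}\zeta-\zeta\|_2 .$$
The right side tends to zero as $\lambda\to0$, so $U_c\zeta=\zeta$.

(c) Apply von Neumann's mean ergodic theorem to the groups $U_c$ and $D_{e^c}$. ∎

**Proof of Lemma 3.2.** The family $\{S_r/a_r\}$ is tight. Since $H>0$, Potter's bounds give $a_r/a_m\to0$ whenever $r/m\to0$. By stationarity, moving an endpoint of a block by $o(m)$ therefore changes its sum by $o_p(a_m)$.

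Shifting all endpoints to the positive half-line, we obtain joint convergence of the block sums, divided by $a_m$, to increments $Z(v)-Z(u)$ of a two-sided process. Stationarity makes these increments stationary, and $a_{\lambda m}/a_m\to\lambda^H$ makes $Z$ self-similar.

The remainder in (A3) has the same law on all blocks of a given length. Hence, jointly over finitely many blocks,
$$\tau_m(\hat\theta_{s,t}-\theta_0)\xrightarrow{d}\Xi(u,v)=\frac{Z(v)-Z(u)}{v-u}.$$
For (2.2), this gives $T(u,v)=(Z(v)-Z(u))/(v-u)^H$. For (2.3), it gives
$$\tau_mV_{s,t}\xrightarrow{d}\Upsilon(u,v)=\sum_{i=1}^d|\Xi(u_{i-1},u_i)-\Xi(u,v)|,\qquad u_i=u+i(v-u)/d.$$
Under (A4), $\Upsilon(0,1)\ge|d\,Z(1/d)-Z(1)|>0$ a.s. So (A1) holds with $T=\Xi/\Upsilon$. Assumption (A2) follows because $\tau_n$ is regularly varying with index $1-H>0$.

It remains to show that $J$ is continuous. For (2.2) this is immediate from (A4). For (2.3), $T_\infty=x$ implies
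$$Z(1)-x\sum_{i=1}^d\epsilon_i\big(\Xi(u_{i-1},u_i)-\Xi(0,1)\big)=0$$
for some signs $\epsilon_i$, where $u_i=i/d$. This linear form is nontrivial, since it equals $1$ on the path $Z(u)=u$. By (A4) the event has probability zero. ∎

**Proof of Theorem 4.2.** The centering is handled as in Theorem 4.1. Fix a bounded Lipschitz $g$, and put $\eta_j=g(T_{jb,(j+1)b})-\int g\,dJ$ and $C=2\sup|g|$. For $k\ge K$, grouping as in Proposition 3.3(a) gives
$$\Big\|\frac1k\sum_{j=0}^{k-1}\eta_j\Big\|_2\le\Big\|\frac1K\sum_{j=0}^{K-1}\eta_j\Big\|_2+\frac{CK}k .$$

Assume (i). Every subsequence has a further subsequence along which $\mathbf T^{(b)}$ converges. Along it, let $n\to\infty$ and then $K\to\infty$. The mean ergodic theorem shows that the right side tends to zero, which proves (ii). For overlapping blocks, sort the starting points by their residue modulo $b$. Each class gives an average of the above form with $k\to\infty$, and Minkowski's inequality completes the argument.

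If (i) fails, some limit point along $b_i\to\infty$ and some $g$ have a centered conditional expectation of norm $\delta>0$. Then
$$\lim_i\Big\|\frac1K\sum_{j=0}^{K-1}\eta_j\Big\|_2\ge\delta\quad\text{for every }K.$$
Choose $K_i\to\infty$ slowly, with $n_i=K_ib_i$ increasing. Use $b=b_i$ when $n=n_i$, and $b=\lfloor\sqrt n\rfloor$ otherwise. This schedule violates (ii). ∎

**Proof of Theorem 4.4.** Under (i), $S_n/\sqrt n$ converges in law and its second moments converge to that of the limit. So $\{S_n^2/n\}$ is uniformly integrable in all three cases.

Let $b\to\infty$ with $b/n\to0$. Put $N=n-b+1$ and $\xi_s=(S_{s+b}-S_s)/\sqrt b$ for $0\le s<N$, and let $\bar\xi$ be their mean. Then $N\sqrt b\,\bar\xi$ is a sum of $b$ terms, each distributed as $S_N$. Hence $\|\bar\xi\|_2=O(\sqrt{b/N})\to0$. It follows that
$$\hat\sigma_n^2=\frac1N\sum_s\xi_s^2-\bar\xi^{\,2}$$
is uniformly integrable, with $E\hat\sigma_n^2\to\sigma^2$.

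An incomplete block contributes to $Z_n^*(u)$ a conditional variance whose expectation is at most $\max_{r\le b}ES_r^2/n\to0$. The complete blocks are conditionally i.i.d. They satisfy Lindeberg's condition in probability, because $\bar\xi\to0$ and
$$E\Big[\frac1N\sum_s\xi_s^2\,1\{|\xi_s|>\epsilon\sqrt{n/b}\}\Big]=E\big[\xi_0^2\,1\{|\xi_0|>\epsilon\sqrt{n/b}\}\big]\to0 .$$
So, at any finite set of times, the Prokhorov distance between the conditional laws of $Z_n^*$ and of $\hat\sigma_nB$ tends to zero in probability. Here $B$ is independent of the data.

Assume (i). Apply Proposition 3.3(a) with $g(x)=\min(x^2,M)$, and let $M\to\infty$ using uniform integrability. This gives $\hat\sigma_n^2\to\sigma^2$ in $L^1$, and (ii) follows. Clearly (ii) implies (iii).

Assume (iii). The random law $N(0,\hat\sigma_n^2)$ approaches the deterministic law of $Z_n(1)$, and $\hat\sigma_n$ is tight. Hence $\hat\sigma_n-c_n\to0$ in probability for some bounded constants $c_n$. Uniform integrability and $E\hat\sigma_n^2\to\sigma^2$ force $c_n\to\sigma$. Validity now gives (i). ∎

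**Proof of Theorem 4.5.** Under (i), conditioning on $A\in\mathcal I_{\rm dil}$ does not change the law of $T_\infty$, and $T_\infty$ stays independent of the invariant events. So Lemma 3.2 and Theorem 4.1(b) give (ii). Clearly (ii) implies (iii).

We prove that (iii) implies (i) by a category argument in four steps. Here $S_n=Y_1+\dots+Y_n$.

*Step 1: a complete metric.* Enumerate the positive rationals as $q_1,q_2,\dots$, and put
$$\mathbf Z_n=\big(n^{-H}S_{\lfloor nq_i\rfloor}\big)_{i\ge1}.$$
Give $\mathbb R^{\mathbb N}$ the metric $\sum_i2^{-i}\min(1,|x_i-y_i|)$. For stationary laws $P$ and $Q$, define two distances:

- $w_n(P,Q)$, the Wasserstein-1 distance between the laws of $\mathbf Z_n$;
- $v_n(P,Q)$, the total variation distance between the laws of $(Y_1,\dots,Y_n)$.

Set
$$\rho(P,Q)=\sup_nw_n(P,Q)+\sum_{n\ge1}2^{-n}v_n(P,Q).$$
This metric is jointly convex.

A stationary law lies in $\mathcal D(Z)$ exactly when $\mathbf Z_n\to(Z(q_i))_i$ in distribution. Indeed, $\{S_r/r^H\}$ is then tight, so real times can be approximated by rational ones.

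The set $\mathcal D(Z)$ is convex, and it contains the law of the increments $Z(t)-Z(t-1)$. It is also complete. A Cauchy sequence converges in total variation on each finite window, and the limits define a stationary law. The laws of $\mathbf Z_n$ converge uniformly in $n$, so this law belongs to $\mathcal D(Z)$.

*Step 2: splicing two series.* Let $Y\sim P$ and $Y'\sim Q$ be independent. Independently of both, mark each integer with probability $1/m$. Let $\pi(t)$ be the last mark at or before $t$, and put
$$G_t=\sum_{\pi(t)<i\le t}(Y_i-Y_i'),\qquad\tilde Y_t=Y_t'+G_t-G_{t-1}.$$
Both sequences are stationary. Write $P\#_mQ$ for the law of $\tilde Y$; it is affine in $Q$.

At unmarked times $\tilde Y_t=Y_t$. Hence, for every $I$,
$$v_n(P\#_mQ,P)\le\frac nm,\qquad w_n(P\#_mQ,P)\le2^{-I}+\frac nm\max_{i\le I}q_i.\tag{6.1}$$
The partial sums of $\tilde Y$ and $Y'$ differ by $G_t-G_0$. Hence
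$$w_n(P\#_mQ,Q)\le2E\min(1,n^{-H}|G_0|).\tag{6.2}$$
Thus the spliced series follows $P$ at small scales and $Q$ at large ones. In particular, if $Q\in\mathcal D(Z)$, then $P\#_mQ\in\mathcal D(Z)$ for every stationary $P$.

For a finite set $\mathcal M$ of integers, let $P\#Q$ be the average of $P\#_mQ$ over $m\in\mathcal M$.

**Lemma 6.1.** *Let $P,Q\in\mathcal D(Z)$, $\epsilon>0$ and $m_0\ge2$. There is a finite set $\mathcal M\subset[m_0,\infty)$ with $\rho(P\#Q,P)\le4\epsilon$.*

*Proof.* The variable $|\pi(0)|$ is independent of $Y$ and $Y'$, and its mean is less than $m$. The family $\{S_r/r^H\}$ is tight under both $P$ and $Q$. Therefore $G_0/m^H$ is tight uniformly in $m$.

By (6.1) and (6.2), there is an integer $K\ge2$ such that, for all $m$,
$$w_n(P\#_mQ,P)\le\epsilon\ \text{ if }n\le m/K,\qquad w_n(P\#_mQ,Q)\le\epsilon\ \text{ if }n\ge Km.$$
Increase $m_0$ so that $2/m_0\le\epsilon$ and $w_n(P,Q)\le\epsilon$ for $n\ge m_0$. Take
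$$\mathcal M=\{m_0K^{2j}:0\le j<\lceil1/\epsilon\rceil\}.$$
Each $n$ lies in $(m/K,Km)$ for at most one $m\in\mathcal M$. For all other $m$ we have $w_n(P\#_mQ,P)\le2\epsilon$. Since $w_n\le1$, convexity gives $w_n(P\#Q,P)\le3\epsilon$. The total variation part of $\rho$ is at most $2/m_0\le\epsilon$. ∎

*Step 3: ergodic laws are generic.*

**Lemma 6.2.** *For every $H$-self-similar $Z$ with stationary increments, $0<H<1$, the ergodic laws contain a dense $G_\delta$ subset of $\mathcal D(Z)$.*

*Proof.* Fix a countable algebra of cylinder events that generates the product $\sigma$-field. For an event $F$ in it, let $\phi_N$ be the frequency of $F$ among the first $N$ shifts of the series. By the mean ergodic theorem, $P$ is ergodic if $\inf_N\mathrm{Var}_P(\phi_N)=0$ for every such $F$.

The set
$$O_{F,\delta}=\{P\in\mathcal D(Z):\mathrm{Var}_P(\phi_N)<\delta\text{ for some }N\}$$
is open. By Baire's theorem, it suffices to show that it is dense.

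Let $F$ involve $\ell$ consecutive coordinates, and let $P\in\mathcal D(Z)$. Apply Lemma 6.1 with $Q=P$ and $m_0>\ell/\delta$. This gives $\mathcal M$ with $\rho(P\#P,P)\le4\epsilon$.

Let $P^{(M)}$ be the law obtained by restarting the series from an independent copy with probability $1/M$ at each time. It is a factor of an i.i.d. sequence, and so is ergodic. Also, $v_n(P^{(M)},P)\le n/M$. By Step 2, $P^{(M)}\#P\in\mathcal D(Z)$.

We claim that $\rho(P^{(M)}\#P,P\#P)\to0$ as $M\to\infty$. For each $m\in\mathcal M$, the vector $(G_0,\tilde Y_1,\dots,\tilde Y_n)$ involves $Y$ only on $(\pi(0),n]$. Replacing $P$ by $P^{(M)}$ as the law of $Y$ thus changes the law of this vector by at most $(n+m)/M$ in total variation.

Consequently, each $v_n$ and each $w_n$ tends to zero as $M\to\infty$. The laws of $G_0$ are also tight uniformly in $M$. So (6.2) makes $w_n$ small for all large $n$, uniformly in $M$. This proves the claim.

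Finally, under $P^{(M)}\#P$ the series differs from the ergodic series $Y\sim P^{(M)}$ only at marks. Each time is a mark with probability at most $1/m_0$. Hence
$$\limsup_N E\big|\phi_N-P^{(M)}(F)\big|\le\ell/m_0<\delta.$$
The difference is bounded by one, so $\mathrm{Var}(\phi_N)<\delta$ for large $N$. For large $M$, the law $P^{(M)}\#P$ therefore lies in $O_{F,\delta}$ and within $5\epsilon$ of $P$. ∎

*Step 4: every method fails.* Suppose that (i) fails. Then there are a bounded Lipschitz $g$ and an event $A\in\mathcal I_{\rm dil}$, with $p=P(A)\in(0,1)$, such that
$$\delta=E[g(T_\infty)\mid A]-Eg(T_\infty)>0.$$
Let $\check J_n$ be a method that is consistent for every ergodic law in $\mathcal D(Z_A)$. Let $O_N$ be the set of $P\in\mathcal D(Z)$ such that, for some $n\ge N$,
$$P\Big(\int g\,d\check J_n>Eg(T_\infty)+\delta/2\Big)>p/2.$$
This set is open, because the event involves only $Y_1,\dots,Y_n$ and independent randomization.

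To see that $O_N$ is dense, let $P\in\mathcal D(Z)$. Let $Q_A$ and $Q_{A^c}$ be the laws of the increments of $Z_A$ and $Z_{A^c}$. Then $Q=pQ_A+(1-p)Q_{A^c}$ belongs to $\mathcal D(Z)$. By Lemma 6.1, for a suitable $\mathcal M$ the law
$$P\#Q=p\,(P\#Q_A)+(1-p)(P\#Q_{A^c})$$
is within $4\epsilon$ of $P$.

By Step 2, $P\#Q_A\in\mathcal D(Z_A)$ and $P\#Q_{A^c}\in\mathcal D(Z_{A^c})$. Lemma 6.2, applied to $Z_A$, gives an ergodic law $Q'\in\mathcal D(Z_A)$ within $\epsilon$ of $P\#Q_A$. The law
$$P'=pQ'+(1-p)(P\#Q_{A^c})$$
lies in $\mathcal D(Z)$ and, by convexity, within $5\epsilon$ of $P$. Under $Q'$, we have $\int g\,d\check J_n\to Eg(T_\infty)+\delta$ in probability. Hence $P'\in O_N$.

By Baire's theorem and Lemma 6.2, some ergodic law in $\mathcal D(Z)$ lies in every $O_N$. The method is inconsistent for that law, so (iii) fails. ∎
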